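\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Limit on the Magnetic Flux Observable After a Rapid Quench of Superconducting Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the flux that vortices formed in a quenched superconducting film send through a pickup coil. This signal has been identified with the net number of vortices, whose rms value grows as $(dT/dt)^{1/8}$. We show that it obeys a different law. For any shape of film and coil, its variance has a ceiling that is independent of the quench rate and is fixed by inductances measurable in equilibrium. The ceiling is attained for small domains and survives flux flow with thermal noise. Its coefficient is $1/12$ for square domains joined by the geodesic rule, and at most $\pi/48$ for every cooling history of the linearized Ginzburg-Landau equation. For the disc studied by Maniv, Polturak and Koren, the limit is about 3 flux quanta rms, well below the reported signal.
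\end{abstract}

\maketitle

The formation of topological defects at a symmetry-breaking transition was first studied by Kibble as a problem in cosmology \cite{kibble}. Zurek related the size $\hat\xi$ of the independently ordered regions to the cooling rate, and proposed laboratory tests \cite{zurek}. If the phase takes the shortest path between neighboring regions (the geodesic rule), it performs a random walk along the perimeter $P$ of a superconducting film. The net number of vortices $N$ then has $\langle N^2\rangle\propto P/\hat\xi$ \cite{zurek,rudaz}, so that in Ginzburg-Landau theory its rms value grows as $(dT/dt)^{1/8}$. A first search in YBa$_2$Cu$_3$O$_{7-\delta}$ films found no flux \cite{carmi}. With much faster cooling, Maniv, Polturak and Koren saw a signal of random sign, and fitted it with this law after dividing the prefactor by 4 \cite{maniv}. Kibble and Rajantie \cite{kr} estimated the trapping of thermal magnetic flux \cite{hr} in that experiment, found it small, and noted that the data do not determine the exponent. Other studies addressed rings \cite{rings}, vortex correlations in films \cite{films}, and the statistics of $N$ \cite{zurek13}. To our knowledge, all comparisons with Ref.~\cite{maniv} take the magnetometer reading to be proportional to $N$. Here, we calculate the reading itself. It is much smaller, because $N$ comes from unpaired vortices within $\hat\xi$ of the edge, and these produce almost no field at a distance.

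We consider a film of thickness $d$ and penetration depth $\lambda$, occupying a bounded region of the plane $z=0$. Its sheet kinetic inductance is $L_k=\mu_0\lambda^2/d$, and its Pearl length is $\Lambda=2\lambda^2/d$. We use standard thin-film electrodynamics \cite{pearl}. A sheet current is written as $\mathbf K_s=\nabla s\times\hat{\mathbf z}$. The stream function $s$ vanishes on and beyond the outer edge, and is constant on each hole. Its normal field in the plane has the Fourier transform $\mu_0k\hat s/2$. For stream functions $s,h$ define
\begin{equation}
D(s,h)=\int\nabla s\cdot\nabla h\,d^2x,\qquad
M(s,h)=\frac{\mu_0}{2}\int k\,\hat s\,\hat h^*\frac{d^2k}{(2\pi)^2},
\end{equation}
with $D(h)=D(h,h)$ and $M(h)=M(h,h)$. Let the phase $\theta$ have vortices of charge $q_i$ at $\mathbf x_i$, counting the winding around a hole as a vortex. Multiplying the London equation $L_k\mathbf K_s+\mathbf A=(\Phi_0/2\pi)\nabla\theta$ by $\mathbf K_h$ and integrating gives
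\begin{equation}
L_kD(s,h)+M(s,h)=\Phi_0X(h),\qquad
X(h)=\frac1{2\pi}\int\nabla\theta\cdot\mathbf K_h\,d^2x=\sum_iq_ih(\mathbf x_i).
\label{london}
\end{equation}

Let $b$ be the normal field produced at the film by a unit current in the pickup coil. By reciprocity, the film sends a flux $\Phi=\int bs$ through the coil. Define the stream function $g$ by requiring $L_kD(g,h)+M(g,h)=\int bh$ for every $h$. Comparison with Eq.~(\ref{london}) yields
\begin{equation}
\Phi=\Phi_0X(g)=\Phi_0\sum_iq_i\,g(\mathbf x_i).
\label{signal}
\end{equation}
Thus each vortex is counted with a weight that falls to zero at the edge. Since $-g$ describes the Meissner current induced by the coil, the film lowers the self-inductance of the coil from $L_0$ to $L=L_0-\int bg$. Differentiating the equation for $g$ with respect to $L_k$, and then setting $h=g$, gives
\begin{equation}
D(g)=\frac{\partial L}{\partial L_k},\qquad M(g)=L_0-L-L_k\frac{\partial L}{\partial L_k}.
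\label{induct}
\end{equation}

Our main result is
\begin{equation}
\langle\Phi^2\rangle\le\chi\,\Phi_0^2\,\frac{\partial L}{\partial L_k}
+k_BT_c\left(L_0-L-L_k\frac{\partial L}{\partial L_k}\right),
\label{main}
\end{equation}
where $\chi$ is a pure number and the inductances are taken at the temperature of the measurement. The cooling rate does not appear. We prove Eq.~(\ref{main}) for the two standard descriptions of vortex formation. For square domains joined by the geodesic rule in a thermal magnetic field, $\chi=1/12$, and equality is reached as $\hat\xi\to0$. For the zeros of the linearized Ginzburg-Landau field without a vector potential, the second term is absent and $\chi=\pi/48$ is the best constant valid for all cooling histories. We then show that later flux flow preserves the bound. By Eqs.~(\ref{signal}) and (\ref{induct}), it is enough to establish, for an arbitrary stream function $g$,
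\begin{equation}
\Phi_0^2\langle X(g)^2\rangle\le\chi\Phi_0^2D(g)+k_BT_cM(g).
\label{form}
\end{equation}
That charge screening suppresses fluctuations in a smooth window is known for Coulomb systems \cite{martin} and for random waves \cite{berry}. The new points are that the film itself imposes such a window, the resulting law (\ref{main}), its sharp constant, and its stability.

\bigskip

We begin with the domain picture used in Ref.~\cite{maniv}. The sites of a square grid of spacing $\hat\xi$ carry independent, uniformly distributed phases \cite{vv}. They are also independent of the thermal vector potential, which we average over a square of side $\hat\xi$. Let $\gamma_e\in(-\pi,\pi]$ be the gauge-invariant phase difference on a link $e$, and let $\Phi_p$ be the flux through a plaquette $p$. The charge of the plaquette is $q_p=(2\pi)^{-1}\sum_{e\in\partial p}\gamma_e+\Phi_p/\Phi_0$, and its weight is the mean $g_p$ of $g$ over $p$. Summation by parts gives
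\begin{equation}
X(g)=\frac1{2\pi}\sum_e\delta_eg\,\gamma_e+\frac1{\Phi_0}\int\tilde g\,B_z\,d^2x .
\label{parts}
\end{equation}
Here $\delta_eg$ is the difference of $g_p$ across the link, and $\tilde g$ is the bilinear interpolation of the $g_p$. At fixed vector potential each $\gamma_e$ is uniform, with variance $\pi^2/3$. Any two of them are independent, because one link has an end that does not belong to the other. The thermal spectrum of $B_z$ in a plane is $\mu_0k_BT_ck/2$ \cite{kr}. We therefore have the exact identity
\begin{equation}
\Phi_0^2\langle X(g)^2\rangle=\frac{\Phi_0^2}{12}\sum_e(\delta_eg)^2+k_BT_cM(\tilde g).
\label{lattice}
\end{equation}
If $g_p$ were 1 inside the film and 0 outside, the first term would give the familiar $\langle N^2\rangle=P/12\hat\xi$.

For a stream function the outcome is different. Across a link, $\delta_eg/\hat\xi$ is the average of the transverse derivative of $g$, with a triangular weight on the two adjacent plaquettes. The triangles belonging to one direction add up to a constant, so the Cauchy-Schwarz inequality gives $\sum_e(\delta_eg)^2\le D(g)$. Convexity gives $D(\tilde g)\le\sum_e(\delta_eg)^2$ and $\int\tilde g^2\le\int g^2$. The linear map $g\mapsto\tilde g$ thus contracts $\int k^n|\hat g|^2d^2k$ for $n=0$ and $n=2$, and by interpolation also for $n=1$. Hence $M(\tilde g)\le M(g)$, which proves Eq.~(\ref{form}) with $\chi=1/12$ for every $\hat\xi$.

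As $\hat\xi\to0$, the sum tends to $D(g)$ and $M(\tilde g)$ tends to $M(g)$, so the bound is attained. In this limit $\max_e|\delta_eg|\to0$, and each link shares a site with only six others. The central limit theorem for dependency graphs \cite{chen}, applied at fixed vector potential, then shows that $\Phi$ is Gaussian.

\bigskip

The number $1/12$ depends on the grid. To remove the grid and the geodesic rule, we take the vortices to be the zeros of a field obeying
\begin{equation}
\partial_t\psi=\alpha(t)\psi+\beta(t)\nabla^2\psi+\eta .
\end{equation}
The film starts in equilibrium above $T_c$. The real functions $\alpha(t)$ and $\beta(t)>0$, and the strength of the complex white noise $\eta$, are otherwise arbitrary. In particular, $\alpha$ may include the cubic term in the Hartree approximation. Microscopic thermal pairs are removed by a Gaussian filter of any width. For now the film is cut from an infinite plane.

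Noise injected at time $t'$ adds to the power spectrum a positive multiple of $\exp(-2k^2\int_{t'}^t\beta)$. Therefore $\psi$ is Gaussian, with normalized covariance
\begin{equation}
C(r)=\int e^{-r^2/2\ell^2}\,d\mu(\ell),
\label{mixture}
\end{equation}
where the probability measure $\mu$ records the cooling history. For $\alpha=t/\tau_Q$ and $\beta=1$, it concentrates at $\ell^2=4t$ once $t\gg\tau_Q^{1/2}$. Up to logarithms, this $\ell$ is Zurek's length.

We need the correlation of the phase gradient, which is familiar from wave physics \cite{tiggelen}. We derive it for a general real, positive covariance $C(\mathbf x,\mathbf y)$, so that it also applies near an edge. Let $\psi_1=\psi(\mathbf x)$ and $\psi_2=\psi(\mathbf y)$ have unit variance and phase difference $\varphi$. Let the subscripts $x,y$ denote $\partial/\partial x_i$ and $\partial/\partial y_j$. Gaussian regression gives
\[
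\partial_i\psi(\mathbf x)=\frac{C_x(\psi_2-C\psi_1)}{1-C^2}+\nu_1,\qquad
\partial_j\psi(\mathbf y)=\frac{C_y(\psi_1-C\psi_2)}{1-C^2}+\nu_2 .
\]
The $\nu$'s are independent of $\psi_1,\psi_2$, and $\langle\nu_1\nu_2^*\rangle=C_{xy}+CC_xC_y/(1-C^2)$. Since $\nabla\theta={\rm Im}(\nabla\psi/\psi)$, the mean of $\partial_i\theta(\mathbf x)\,\partial_j\theta(\mathbf y)$ at fixed $\psi_1,\psi_2$ is
\[
-\frac{C_xC_y\sin^2\varphi}{(1-C^2)^2}+\frac12\langle\nu_1\nu_2^*\rangle\,{\rm Re}\frac1{\psi_1\psi_2^*}.
\]
Put $\Theta=-\ln(1-C^2)$. Integrating over $\psi_2$ and then over $\psi_1$ gives $\langle1/\psi_1\psi_2^*\rangle=\Theta/C$ and $\langle\sin^2\varphi\rangle=(1-C^2)\Theta/2C^2$. Hence
\begin{equation}
\langle\partial_i\theta(\mathbf x)\,\partial_j\theta(\mathbf y)\rangle=\tfrac12\,\Theta\,\partial_{x_i}\partial_{y_j}\ln C .
\label{kernel}
\end{equation}
The same conditioning bounds the mean absolute value by a constant times $1+\Theta$. This is locally integrable, so we may average under the integral in Eq.~(\ref{london}).

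For the covariance (\ref{mixture}), write $C=e^{-Y(\zeta)}$ with $\zeta=r^2$. The right side of Eq.~(\ref{kernel}) becomes
\[
\Theta Y'\delta_{ij}+2\Theta Y''r_ir_j=W\delta_{ij}+\partial_i\partial_jG ,
\]
where $G'(\zeta)=-\frac12\int_\zeta^\infty\Theta Y''$ and $W=\Theta Y'+\int_\zeta^\infty\Theta Y''$. The term containing $G$ drops out of $\langle X^2\rangle$, because $\mathbf K_g$ has no divergence. After integrating $W$ by parts, we obtain
\begin{equation}
\langle X(g)^2\rangle=\frac1{4\pi^2}\iint W(|\mathbf x-\mathbf y|^2)\,\nabla g(\mathbf x)\cdot\nabla g(\mathbf y)\,d^2x\,d^2y,\qquad
W(\zeta)=\int_\zeta^\infty\frac{2Y'^2\,d\zeta'}{e^{2Y}-1}.
\label{master}
\end{equation}
This is equivalent to the charge correlation function of Refs.~\cite{halperin,berry}. For a single $\ell$, we have $W=-(2\ell^2)^{-1}\ln(1-e^{-r^2/\ell^2})$. Setting $g=1$ in the film then recovers the perimeter law \cite{freund}, with $\langle N^2\rangle\simeq0.0586\,P/\ell$.

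Since $W\ge0$, the Cauchy-Schwarz inequality bounds Eq.~(\ref{master}) by $\chi_\mu D(g)$, where $\chi_\mu=(2\pi)^{-2}\int W\,d^2r$. Equality is reached when the length scale of $C$ shrinks to zero. By H\"older's inequality, the mixture (\ref{mixture}) is log-convex in $\zeta$. Thus $Y$ is concave and increasing, with $Y(0)=0$, and so $\zeta Y'\le Y$. It follows that
\begin{equation}
\chi_\mu=\frac1{2\pi}\int_0^\infty\frac{\zeta Y'^2}{e^{2Y}-1}\,d\zeta
\le\frac1{2\pi}\int_0^\infty\frac{Y\,dY}{e^{2Y}-1}=\frac{\pi}{48}.
\label{sharp}
\end{equation}
Equality requires $Y$ to be linear, that is, a single $\ell$. No cooling history can exceed $\pi/48$, and a linear ramp approaches this value.

A real edge imposes a Neumann condition on $\psi$. This does not change the limit. For a single $\ell$, $C$ is now the normalized Neumann heat kernel at time $\ell^2/2$. We assume a smooth edge and measure lengths in units of $\ell$. By standard parabolic estimates \cite{eidelman}, the heat kernel and its derivatives obey uniform Gaussian bounds, and converge locally as $\ell\to0$ to those of a plane or a half-plane. Since $\Theta/C^2\le1+\Theta$, the kernel (\ref{kernel}) is bounded by $c(1+\Theta)e^{-|\mathbf x-\mathbf y|^2/c}$, with $c$ independent of $\ell$. In the half-plane $x_1>0$,
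\[
C=e^{-(x_2-y_2)^2/2}\,\frac{\cosh x_1y_1}{\sqrt{\cosh x_1^2\,\cosh y_1^2}} .
\]
Here, as in the plane, $C<1$ for $\mathbf x\ne\mathbf y$, and $\partial_{y_2}^2(1-C^2)=2$ at $\mathbf y=\mathbf x$. For small $\ell$, the function $1-C^2$ is therefore uniformly convex near $\mathbf x$ along curves parallel to the edge. This makes $\Theta$ uniformly integrable in $\mathbf y$. The Cauchy-Schwarz inequality now gives $\langle X(g)^2\rangle\le c'D(g)$, with $c'$ independent of $g$ and of small $\ell$. For smooth $g$ that are constant near each edge, only the plane kernel contributes in the limit, and $\langle X(g)^2\rangle\to(\pi/48)D(g)$. Such functions are dense in the norm $D^{1/2}$, so the same limit holds for every stream function.

\bigskip

Vortices may move before they are pinned. We describe this stage by linear flux flow \cite{flow}. The moving vortices generate an electric field $R_\Box\mathbf K_s$, together with the corresponding Johnson noise. The sheet resistance $R_\Box$, the inductance $L_k$ and the temperature $T\le T_c$ are uniform in space, but may depend on time in any way. Pinning corresponds to $R_\Box\to0$. Faraday's law gives
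\[
\Phi_0\,\partial_tX(h)=-R_\Box D(s,h)+f_h,\qquad
\langle f_h(t)f_{h'}(t')\rangle=2k_BTR_\Box D(h,h')\,\delta(t-t').
\]
In a bounded film $M$ is compact relative to $D$. There is thus a basis of stream functions $e_n$ with $D(e_n,e_{n'})=\delta_{nn'}$ and $M(e_n,e_{n'})=m_n\delta_{nn'}$. By Eq.~(\ref{london}), the amplitudes $\Phi_0X(e_n)$ relax at rates $\Gamma_n=R_\Box/(m_n+L_k)$ and are driven by independent noises.

Below the Berezinskii-Kosterlitz-Thouless temperature, $k_BTL_k\le\Phi_0^2/8\pi$ \cite{nk}. Both $1/12$ and $\pi/48$ exceed $1/8\pi$. With $V_n=\chi\Phi_0^2+k_BT_cm_n$, we therefore have $k_BTR_\Box\le\Gamma_nV_n$ throughout this range. Expand $g=\sum c_ne_n$, and let $a_n=\exp(-\int_0^t\Gamma_n)$. Applying Eq.~(\ref{form}) to $\sum c_na_ne_n$ shows that the initial vortices contribute at most $\sum c_n^2a_n^2V_n$ to $\langle\Phi^2\rangle$. The noise contributes at most $\sum c_n^2(1-a_n^2)V_n$. The total is at most $\sum c_n^2V_n$, which is the right side of Eq.~(\ref{form}). Hence the ceiling (\ref{main}) holds at all later times.

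\bigskip

We now evaluate the ceiling for a disc of radius $R$ and a coaxial coil. We use the Abel representation $g(r)=\int_r^Rv(u)(u^2-r^2)^{-1/2}du$, with $v$ odd and zero for $|u|>R$. Its one-dimensional Fourier transform satisfies $|\hat g(k)|=\pi|\hat v(k)|/k$. Put $\|v\|^2=\int v^2du$ and $[v]^2=\pi^{-1}\int_0^\infty k|\hat v|^2dk$. Then
\begin{equation}
M(g)=\frac{\pi^2\mu_0}{4}\|v\|^2,\qquad D(g)=\frac{\pi^2}{2}[v]^2,\qquad
\bar g=\frac1{R^2}\int uv\,du,
\label{abel}
\end{equation}
where $\bar g$ is the mean of $g$ over the disc. The equation for $g$ states that $v$ minimizes
\begin{equation}
\|v-v_0\|^2+\Lambda[v]^2,\qquad
v_0(u)=\frac4{\pi\mu_0}\int_0^u\frac{b(r)\,r\,dr}{\sqrt{u^2-r^2}}\quad(0<u<R),
\label{variational}
\end{equation}
with $v_0$ extended like $v$. Call the minimum $E(\Lambda)$. Logarithmic edge terms are known from matched asymptotics \cite{dorsey}, but we need explicit bounds.

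Take a uniform $b$, and choose units with $R=1$ and $v_0=u$ for $|u|<1$. Dropping the condition that $v$ vanish for $|u|>1$, and using $|\hat v_0|=2|\sin k-k\cos k|/k^2$, gives
\[
E\ge\frac1\pi\int_0^\infty\frac{\Lambda k}{1+\Lambda k}\,|\hat v_0|^2dk=\frac2\pi\Lambda\ln\frac1\Lambda+O(\Lambda).
\]
For an upper bound, take a trial function equal to $u$ for $|u|\le1-\Lambda$ and falling linearly to zero at the ends. It has $\|v-v_0\|^2=2\Lambda/3$. Its derivative is $2\sigma-\tau_+-\tau_-$, where $\sigma$ and $\tau_\pm$ are the uniform probability densities on $[-1,1]$ and on the two end intervals. We have $\pi[v]^2=I(v',v')$, where $I$ is the bilinear form with kernel $-\ln|u-u'|$. Elementary integration gives
\[
\begin{gathered}
I(\sigma,\sigma)=\tfrac32-\ln2,\qquad I(\tau_\pm,\tau_\pm)=\tfrac32-\ln\Lambda,\\
I(\tau_+,\tau_-)\le-\ln(2-2\Lambda),\qquad I(\sigma,\tau_\pm)\ge1-\ln2 .
\end{gathered}
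\]
Thus $\pi[v]^2\le1+2\ln[2/(\Lambda-\Lambda^2)]$, and $E\le(2/\pi)\Lambda\ln(10/\Lambda)$ for $\Lambda\le1/20$.

The true minimizer obeys $E(2\Lambda)-E(\Lambda)\le\Lambda[v]^2\le E(\Lambda)$, where the first inequality follows by using it as a trial function at $2\Lambda$. Hence $[v]^2=(2/\pi)\ln(1/\Lambda)+O(1)$ and $\|v-v_0\|^2=O(\Lambda)$. Stationarity under rescaling of $v$ gives $\|v\|\le\|v_0\|$ and $\bar g=2/3-E$.

The coupling of film and magnetometer was calibrated in Ref.~\cite{carmi} by screening or trapping a uniform field, which measures $\bar g$. We accordingly define the apparent vortex number as $N_{\rm app}=\Phi/\bar g\Phi_0$. For $\Lambda\le R/20$, Eqs.~(\ref{form}) and (\ref{abel}) give
\begin{equation}
\langle N_{\rm app}^2\rangle\le
\left(1-\frac{3\Lambda}{\pi R}\ln\frac{10R}{\Lambda}\right)^{-2}
\left(\frac{9\pi}{4}\,\chi\ln\frac{10R}{\Lambda}+\frac{3\pi^2}{8}\,\frac{\mu_0k_BT_cR}{\Phi_0^2}\right).
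\label{disc}
\end{equation}

The remaining dependence on the cooling rate can also be found. For a single $\ell$, and again with $R=1$, Eq.~(\ref{master}) reads
\[
\langle X^2\rangle=\frac\pi2\int_0^\infty kF(k\ell)\,|\hat v|^2dk,\qquad
F(\kappa)=\frac1{8\pi}\sum_{m\ge1}\frac{e^{-\kappa^2/4m}}{m^2}.
\]
The function $F$ decreases from $\pi/48$ and is $O(\kappa^{-2})$ at infinity. For $v_0$, this quadratic form equals $(\pi^2/48)\ln(1/\ell)+O(1)$. For $v-v_0$ it is $O(\Lambda/\ell)$, because $\kappa F(\kappa)$ is bounded. This settles the case $\ell\ge\Lambda$. For $\ell<\Lambda$, the variance lies between its value at $\ell=\Lambda$ and $(\pi/48)D(g)$. The order-parameter contribution is therefore, asymptotically for $\ell,\Lambda\ll R$,
\begin{equation}
\langle N_{\rm app}^2\rangle\simeq\frac{3\pi^2}{64}\ln\frac{R}{\max(\ell,\Lambda)} .
\label{law}
\end{equation}
This replaces the $(dT/dt)^{1/8}$ law for the measured signal. The variance grows only logarithmically with the cooling rate, and saturates once $\ell<\Lambda$.

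\bigskip

The sample of Ref.~\cite{maniv} had $R=3$ mm, $d=300$ nm and $T_c\simeq90$ K. We adopt the typical value $\lambda=250$ nm at 77 K, which gives $\Lambda=0.42\,\mu$m and enters essentially through the logarithm alone. With the larger constant, $\chi=1/12$, the two terms of Eq.~(\ref{disc}) are 6.6 and 4.1, and the prefactor is 1.003. Hence
\begin{equation}
\langle N_{\rm app}^2\rangle^{1/2}\le3.3
\end{equation}
at every cooling rate. This is below the quoted noise level of about 5 quanta. The reported signal is 30 to 45 quanta, as read from the data in Ref.~\cite{kr}. If those numbers are instead meant per cm$^2$, they amount to 8 to 13 quanta in the disc. In either case they exceed the ceiling. The models considered here cannot produce this signal, so its agreement with the $1/8$ power cannot be taken as a confirmation of the geodesic rule.

We checked how far this conclusion depends on the assumptions. First, the coil field need not be uniform. Write $v_0=v_0(R)u/R+v_1$. The part $v_1$ vanishes at $u=\pm R$ and can serve as its own trial function in Eq.~(\ref{variational}). Since the minimizer is linear in $v_0$ and $[v_1]^2\le\|v_1\|\,\|v_1'\|$,
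\[
[v]\le|v_0(R)|\left(\frac2\pi\ln\frac{10R}\Lambda\right)^{1/2}+\left(\|v_1\|\,\|v_1'\|\right)^{1/2}.
\]
For a loop of radius $r_0$ at height $z_0$, we have $v_0=(2/\pi)\,{\rm Im}[(z_0+iu)/\sqrt{r_0^2+(z_0+iu)^2}]$. The area of 1 cm$^2$ and height of 1 mm given in Ref.~\cite{carmi} lead to $v_0(R)\simeq0.37$ and $\bar g\simeq0.23$, and the last term above is about 0.03. The limit rises only to about 3.5.

Second, the phases need not be independent or obey the geodesic rule. Suppose only that the unwrapped phase differences satisfy $\sum_{e'}|\langle\gamma_e\gamma_{e'}\rangle|\le4\pi^2\chi$ for every link $e$. By the Cauchy-Schwarz inequality, the first term of Eq.~(\ref{parts}) still has mean square at most $\chi D(g)$. An rms signal of 30 would require $\chi$ of order 10, about a hundred times the geodesic value. Third, if the film orders as a stack of layers, $X(g)$ is replaced by its average over the layers. The mean square of this average cannot exceed a bound obeyed by each layer.

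Our results are exact within the stated models. We have not solved the full nonlinear gauge dynamics with random pinning, and the thin-film approximation is marginal near the edge of a film with $d\simeq\lambda$. Nor do we identify the origin of the observed flux. Temperature gradients are known to generate flux in such films \cite{gradient}, although Ref.~\cite{maniv} reports tests that found them not responsible for its fitting factor.

Finally, Eq.~(\ref{main}) shows how the signal can be enlarged. In a narrow ring of circumference $P$ and width $w\ll\Lambda$, the weight $g$ falls linearly across the ring. For $\hat\xi\ll w$, the order-parameter variance is then $\chi P/w$, in units of the squared signal of one quantum in the hole. This justifies the replacement of $\hat\xi$ by $w$ suggested in Ref.~\cite{carmi}, and fixes its coefficient. The $(dT/dt)^{1/8}$ law returns only when $g$ varies on the scale of $\hat\xi$, as it does in a ring narrower than a domain.

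\begin{thebibliography}{99}
\bibitem{kibble} T. W. B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{zurek} W. H. Zurek, Nature {\bf 317}, 505 (1985); Phys. Rep. {\bf 276}, 177 (1996).
\bibitem{rudaz} S. Rudaz, A. M. Srivastava and S. Varma, Int. J. Mod. Phys. A {\bf 14}, 1591 (1999).
\bibitem{carmi} R. Carmi and E. Polturak, Phys. Rev. B {\bf 60}, 7595 (1999).
\bibitem{maniv} A. Maniv, E. Polturak and G. Koren, arXiv:cond-mat/0304359. Numbers are quoted from the preprint of April 2003.
\bibitem{kr} T. W. B. Kibble and A. Rajantie, Phys. Rev. B {\bf 68}, 174512 (2003), arXiv:cond-mat/0306633.
\bibitem{hr} M. Hindmarsh and A. Rajantie, Phys. Rev. Lett. {\bf 85}, 4660 (2000).
\bibitem{rings} J. R. Kirtley, C. C. Tsuei and F. Tafuri, Phys. Rev. Lett. {\bf 90}, 257001 (2003); R. Monaco, J. Mygind, R. J. Rivers and V. P. Koshelets, Phys. Rev. B {\bf 80}, 180501 (2009).
\bibitem{films} M. Donaire, T. W. B. Kibble and A. Rajantie, New J. Phys. {\bf 9}, 148 (2007); D. Golubchik, E. Polturak and G. Koren, Phys. Rev. Lett. {\bf 104}, 247002 (2010).
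\bibitem{zurek13} W. H. Zurek, J. Phys.: Condens. Matter {\bf 25}, 404209 (2013).
\bibitem{pearl} J. Pearl, Appl. Phys. Lett. {\bf 5}, 65 (1964). For the reduced moment of a vortex near an edge, see A. L. Fetter, Phys. Rev. B {\bf 22}, 1200 (1980), and V. G. Kogan, Phys. Rev. B {\bf 49}, 15874 (1994).
\bibitem{martin} Ph. A. Martin, Rev. Mod. Phys. {\bf 60}, 1075 (1988).
\bibitem{berry} M. V. Berry and M. R. Dennis, Proc. R. Soc. Lond. A {\bf 456}, 2059 (2000).
\bibitem{vv} T. Vachaspati and A. Vilenkin, Phys. Rev. D {\bf 30}, 2036 (1984).
\bibitem{chen} L. H. Y. Chen and Q.-M. Shao, Ann. Probab. {\bf 32}, 1985 (2004). For a centered sum of unit variance whose dependency graph has bounded degree, the Kolmogorov distance to the normal law is at most a constant times the sum of the third absolute moments.
\bibitem{tiggelen} B. A. van Tiggelen, D. Anache and A. Ghysels, Europhys. Lett. {\bf 74}, 999 (2006).
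\bibitem{halperin} B. I. Halperin, in {\it Physics of Defects}, edited by R. Balian, M. Kl\'eman and J.-P. Poirier (North-Holland, Amsterdam, 1981); F. Liu and G. F. Mazenko, Phys. Rev. B {\bf 46}, 5963 (1992).
\bibitem{freund} I. Freund and M. Wilkinson, J. Opt. Soc. Am. A {\bf 15}, 2892 (1998); D. A. Kessler and I. Freund, arXiv:0710.5541.
\bibitem{eidelman} S. D. Eidelman and N. V. Zhitarashu, {\it Parabolic Boundary Value Problems} (Birkh\"auser, Basel, 1998).
\bibitem{flow} V. Ambegaokar, B. I. Halperin, D. R. Nelson and E. D. Siggia, Phys. Rev. B {\bf 21}, 1806 (1980); M. W. Coffey and J. R. Clem, Phys. Rev. Lett. {\bf 67}, 386 (1991).
\bibitem{nk} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 39}, 1201 (1977).
\bibitem{dorsey} A. T. Dorsey, Phys. Rev. B {\bf 51}, 15329 (1995), arXiv:cond-mat/9501110.
\bibitem{gradient} A. Maniv {\it et al.}, Phys. Rev. Lett. {\bf 94}, 247005 (2005), arXiv:cond-mat/0411051.
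\end{thebibliography}

\end{document}
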